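\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\def\eps{\varepsilon}
\def\Z{{\mathbb Z}}
\def\PL{\operatorname{PL}}
\def\le{\leqslant}
\def\ge{\geqslant}

\begin{document}

\title[Palindromic length of power-free words]{Frid's Conjecture on the palindromic length of power-free words}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The palindromic length of a word is the least number of palindromes into which it can be cut. Frid conjectured that along the prefixes of an infinite power-free word it attains logarithmic size infinitely often. We prove this. Every $k$-power-free word of length $n$ has a prefix whose palindromic length is at least of order $\log n/\log k$, and this order is optimal. A logarithmic bound holds in fact for almost all prefixes, and it extends to conjugation-invariant word norms on free groups and universal Coxeter groups.
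\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The \emph{palindromic length} $\PL(v)$ of a finite word $v$ is the least number of palindromes whose concatenation is $v$. In 2013, Frid, Puzynina \& Zamboni \cite{FPZ} conjectured that it is unbounded on the prefixes of every infinite word which is not ultimately periodic. They proved this for \emph{$k$-power-free} words, that is, words with no factor $v^k$ where $v$ is non-empty. Saarela \cite{Sa} showed that prefixes and factors lead to the same conjecture, Frid \cite{F1} settled the case of Sturmian words, and a proof of the general case has been given by Rukavicka \cite{Ru}.

The rate of growth is a separate problem. No rate is valid for all aperiodic words, since Ambro\v{z} \& Pelantov\'a \cite{AP} found Sturmian words with arbitrarily slow growth. For power-free words the slowest known examples are logarithmic. Write $u[1,y]$ for the prefix of $u$ of length $y$. The following statement, which we call \emph{Frid's Conjecture} (see \cite{F1,F2,F3}), says that nothing slower exists:

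\medskip
\emph{If an infinite word $u$ is $k$-power-free for some $k$, then}
$$
\limsup_{y\to\infty}\frac{\PL(u[1,y])}{\log y}>0 .
$$

We prove it in a uniform and stronger form. Logarithms are to base $2$, $k\ge2$ is an integer, and alphabets are arbitrary.

\begin{theorem}\label{thm:main}
Let $u$ be a $k$-power-free word of length $n$. Then
$$
\max_{y\le n}\PL(u[1,y])\ \ge\ \frac{\log n-2}{8\log k+824}.
$$
In particular, Frid's Conjecture is true. Moreover, for $0<\eps\le1$, all but at most $2n^\eps$ of the lengths $y\le n$ satisfy
$$
\PL(u[1,y])\ >\ \frac{\eps\log n}{8\log(2^{103}k/\eps)}.
$$
\end{theorem}

We have not tried to optimize the constants. The order $\log n/\log k$ is best possible in both variables, see Proposition~\ref{prop:sharp}.

The proof goes through a quantity that is more flexible than $\PL$. Suppose that the alphabet carries an involution $a\mapsto\bar a$, possibly the identity, and call a word \emph{reduced} if it has no factor $a\bar a$. A \emph{folding} of a word joins some of its positions in non-crossing pairs, each pair carrying letters $a$ and $\bar a$. Let $\|v\|$ be the least number of unpaired positions in a folding of $v$. Theorem~\ref{thm:main} rests on the following count.

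\begin{theorem}\label{thm:count}
Let $w$ be a reduced $k$-power-free word of length $n$, and put $L:=\lfloor\log n\rfloor+1$. For every integer $m\ge1$,
$$
\#\{1\le y\le n:\ \|w[1,y]\|\le m\}\ \le\ (2^{101}k)^{2m}\binom{L+2m}{2m}.
$$
\end{theorem}

The binomial coefficient is the essential feature. In a $k$-power-free word of length $n$, only $O(k\log n)$ palindromes start at a given position. This is the basis of the argument in \cite{FPZ}. It bounds the number of prefixes with $\PL\le m$ by $(Ck\log n)^m$, and so, for fixed $k$, it gives a lower bound of order $\log n/\log\log n$. That count records the sizes of the palindromes in the order in which they occur. Theorem~\ref{thm:count} pays only for the number of pieces of each size.

Logarithmic lower bounds were previously obtained for particular words. Frid determined the palindromic length of all prefixes of the Thue--Morse word \cite{F3} and treated some Toeplitz words \cite{F2}. Logarithmic upper bounds hold for Sturmian words \cite{AP}, and for fixed points of primitive morphisms in the class $\mathcal P$ of Hof, Knill \& Simon \cite{HKS}, by a result of Ambro\v{z}, Kadlec, Mas\'akov\'a \& Pelantov\'a \cite{AKMP}. Corollary~\ref{cor:exact} matches these upper bounds in the power-free case. We know of no earlier proof of a logarithmic lower bound even for the Fibonacci word.

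Our strategy comes from the topological classification of inverse limit spaces of tent maps, and specifically from the work of Anu\v{s}i\'c, Bruin \& \v{C}in\v{c} \cite{ABC}, which builds on that of Barge, Bruin \& \v{S}timac \cite{BBS}. They study arcs that run through the links of a chain in palindromic order, and they use two principles. First, a centre of symmetry is fixed by its approximate position, because two nearby centres can be reflected in each other repeatedly \cite[Section 3.2]{ABC}. Second, one symmetric arc can be traded for another by reflecting it in a neighbour, and an extremal choice then leaves only a canonical family of symmetric arcs \cite[Section 3.3]{ABC}. From this family the folding pattern is recovered level by level.

For words, the first principle is the classical periodicity argument, already used in \cite{FPZ}. The second becomes Proposition~\ref{prop:taut}: we let long symmetric pieces grow at the expense of short ones until they are stuck. This destroys a factorization into palindromes, but it preserves a folding. Afterwards the long pieces determine where the short ones can be, which removes the cost of their order. The unknown length $y$ is controlled by a parity argument in Proposition~\ref{prop:affine}.

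The number $\|v\|$ is known in group theory. For free groups it is the cancellation norm of Brandenbursky, Gal, K\c{e}dra \& Marcinkowski \cite{BGKM}, and for Coxeter groups it corresponds to Dyer's formula for reflection length \cite{Dy}. The exchange of pairs in Lemma~\ref{lem:exchange} is a standard move in that setting. We therefore also obtain the next result. Palindromic length in free groups was compared with $\PL$ in \cite{Sa}.

\begin{theorem}\label{thm:group}
Let $G$ be a free group or a free product of groups of order two. For $g\in G$ let $|g|$ be the least number of conjugates of standard generators and their inverses with product $g$. If $w$ is a reduced $k$-power-free word of length $n$ and $0<\eps\le1$, then all but at most $2n^\eps$ of the lengths $y\le n$ satisfy
$$
|w[1,y]|\ >\ \frac{\eps\log n}{4\log(2^{103}k/\eps)}.
$$
Furthermore, Theorem~\ref{thm:main} remains true if the palindromes may contain inverses of letters and are multiplied in the free group.
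\end{theorem}

Section~\ref{sec:pre} collects elementary facts on words and foldings. Section~\ref{sec:taut} constructs the extremal foldings and describes how they depend on the length of the prefix. Theorem~\ref{thm:count} is proved in Section~\ref{sec:count}. Section~\ref{sec:frid} contains the proofs of Theorems~\ref{thm:main} and~\ref{thm:group} and the examples showing optimality.

\section{Preliminaries}\label{sec:pre}

\subsection{Words}
All intervals $[i,j]$ are intervals of integers, and the length of an interval is its number of elements. We write $w=w_1w_2\cdots w_n$. The \emph{mirror image}of $w$ is $w^*:=\bar w_n\cdots\bar w_1$.

\begin{lemma}\label{lem:sep}
In a $k$-power-free word, two occurrences of the same word of length $b$ start more than $b/k$ positions apart.
\end{lemma}

\begin{proof}
Let $d\ge1$ be the distance between the starting positions. We may assume $d\le b$. The two occurrences together form a factor of length $b+d$ with period $d$. Hence $b+d<kd$.
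\end{proof}

We will apply this to the mirror image of a given block. It then says that the axes of two different reflections of the block cannot be close.

\subsection{Foldings}
Two disjoint pairs of positions \emph{cross} if exactly one position of the first lies between the positions of the second. This relation is symmetric.

\begin{definition}
A \emph{folding} of a word $v$ is a set $F$ of disjoint pairs $(i,j)$ of positions, with $i<j$ and $v_j=\bar v_i$, no two of which cross. The two positions of a pair are \emph{partners}. Positions without a partner are \emph{free}. The least number of free positions in a folding of $v$ is denoted by $\|v\|$.
\end{definition}

Given a word $u=u_1\cdots u_n$, take a new letter $\#$ and put
$$
u^\sharp:=u_1\#u_2\#\cdots u_n\# .
$$
The involution on the letters of $u^\sharp$ is the identity.

\begin{lemma}\label{lem:sharp}
The word $u^\sharp$ is reduced, and it is $k$-power-free if $u$ is. For every $y\le n$ we have $\|u^\sharp[1,2y]\|\le2\PL(u[1,y])$.
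\end{lemma}

\begin{proof}
The letter $\#$ occupies exactly the even positions, so $u^\sharp$ is reduced. If $v^k$ is a factor of $u^\sharp$, then $v$ has even length, and erasing $\#$ gives a $k$-th power in $u$.

If $P$ is a non-empty palindrome, then $P^\sharp$ is a palindrome of odd length followed by $\#$. Pairing its symmetric positions leaves two positions free. Do this for each palindrome in a factorization of $u[1,y]$.
\end{proof}

\begin{lemma}\label{lem:exchange}
Let $F$ be a folding of $v$, and let $p<q$ be positions with $v_q=\bar v_p$ and $(p,q)\notin F$. Assume that
\begin{enumerate}
\item no pair of $F$ that avoids $p$ and $q$ crosses $(p,q)$;
\item if $p$ and $q$ have partners $p'$ and $q'$, then these are both inside or both outside $[p,q]$.
\end{enumerate}
Then there is a folding $F'$ which contains $(p,q)$, contains every pair of $F$ that avoids $p$ and $q$, and has no more free positions than $F$.
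\end{lemma}

\begin{proof}
Remove the pairs through $p$ and $q$, and add $(p,q)$. If both $p'$ and $q'$ exist, join them as well. This is allowed by the letters, since $v_{p'}=\bar v_p=v_q=\bar v_{q'}$. The number of pairs has not decreased.

By (1) and (2), the pair $(p,q)$ crosses no other pair. A retained pair $(i,j)$ crosses none of $\{p',p\}$, $\{p,q\}$, $\{q,q'\}$. Thus $p',p,q,q'$ are all inside or all outside $[i,j]$, and $(i,j)$ does not cross $\{p',q'\}$.
\end{proof}

\subsection{Bands}

\begin{definition}
A \emph{band} of a folding $F$ is a maximal subset of $F$ of the form
$$
S=\{(p,\sigma-p):\ \alpha\le p\le\beta\}.
$$
Its \emph{axis} is $\sigma$ and its \emph{length} is $\ell(S):=\beta-\alpha+1$. Its \emph{left side} is $[\alpha,\beta]$ and its \emph{right side} is $[\sigma-\beta,\sigma-\alpha]$. The pairs with $p=\alpha$ and $p=\beta$ are its \emph{outer} and \emph{inner end}. A position \emph{lies in} $S$ if it belongs to one of the sides.
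\end{definition}

The bands partition $F$. The two sides of a band spell mirror images of each other, and the word between them is unrestricted.

\begin{lemma}\label{lem:bands}
A folding of a reduced word with $f$ free positions has at most $2f$ bands.
\end{lemma}

\begin{proof}
Nesting makes the set of bands into a forest. The children of $S$ are the outermost bands between the two sides of $S$. Say that $S$ \emph{owns} the free positions that lie between its sides but not between the sides of a child. Each free position has at most one owner.

The sides of a band are not adjacent, because the word is reduced. So a band without children owns a free position. A band with exactly one child also owns one, since otherwise the child would prolong it. Hence at most $f$ bands have fewer than two children. In a forest, the number of vertices with at least two children is at most the number of leaves, so there are at most $f$ other bands.
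\end{proof}

\section{The structure of taut foldings}\label{sec:taut}

Throughout Sections~\ref{sec:taut} and~\ref{sec:count}, $w$ is a fixed reduced word of length $n$. Power-freeness is not needed until Section~\ref{sec:count}.

\subsection{Taut foldings}
Call an integer $p$ \emph{$\sigma$-good} if
$$
1\le p<\sigma-p\le n\qquad\text{and}\qquad w_{\sigma-p}=\bar w_p .
$$
This notion refers to the whole word $w$ and not to a particular prefix.

\begin{definition}\label{def:taut}
Let $F$ be a folding of $w[1,y]$, and let $S$ be a band with axis $\sigma$ and left side $[\alpha,\beta]$. For the outer end of $S$ put $p:=\alpha-1$, and for the inner end put $p:=\beta+1$. In both cases put $q:=\sigma-p$. The end is \emph{stuck} if one of the following holds:
\begin{enumerate}
\item[(0)] $p$ is not $\sigma$-good;
\item[(1)] $p$ lies in a band strictly longer than $S$;
\item[(2)] $q$ lies in a band strictly longer than $S$, or $q=y+1$.
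\end{enumerate}
The \emph{type} of a stuck end is the number of the first condition that holds. The folding is \emph{taut} if both ends of every band are stuck.
\end{definition}

\begin{proposition}\label{prop:taut}
Every prefix $w[1,y]$ has a taut folding with $\|w[1,y]\|$ free positions.
\end{proposition}

\begin{proof}
Let $N_t(F)$ be the number of pairs of $F$ that belong to bands of length at least $t$. Among the foldings with $\|w[1,y]\|$ free positions, choose $F$ so that
$$
(N_n(F),N_{n-1}(F),\ldots,N_1(F))
$$
is lexicographically largest. Suppose that an end $(i,j)$ of a band $S$ is not stuck, and take $p,q$ as in Definition~\ref{def:taut}. Then $1\le p<q\le y$ and $w_q=\bar w_p$. Each of $p$ and $q$ is either free or lies in a band of length at most $\ell:=\ell(S)$. By the maximality of bands, $(p,q)\notin F$.

We check the hypotheses of Lemma~\ref{lem:exchange}. The pair $(p,q)$ equals $(i-1,j+1)$ or $(i+1,j-1)$, so it does not cross $(i,j)$. A position other than $i,j,p,q$ lies between $p$ and $q$ exactly when it lies between $i$ and $j$. Since no pair of $F$ crosses $(i,j)$, condition (1) follows. For the same reason, the partners of $p$ and $q$ lie outside $[p,q]$ if the end is outer, and inside if it is inner. This is condition (2).

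The folding $F'$ given by the lemma again has the least number of free positions. It contains all bands of $F$ longer than $\ell$. It also contains $S\cup\{(p,q)\}$, which is part of a band of length at least $\ell+1$. Hence $N_t(F')\ge N_t(F)$ for all $t\ge\ell+1$, and the inequality is strict for $t=\ell+1$. This contradicts the choice of $F$.
\end{proof}

\begin{example}
Let the involution be the identity and $w=aba\cdot cdedc\cdot afa$. The three palindromes give the folding $\{(1,3),(4,8),(5,7),(9,11)\}$. The outer end of the middle band is not stuck. The exchange replaces $(1,3)$ and $(9,11)$ by $(3,9)$ and $(1,11)$. The new pair $(1,11)$ does not come from a palindrome, which is the reason for working with foldings.
\end{example}

\subsection{Skeletons}
For every $y\in[1,n]$ fix a folding $F_y$ as in Proposition~\ref{prop:taut}. For $s\ge0$, call a band \emph{$s$-long} if its length is at least $2^s$. Let $U_s(y)$ be the set of positions in $[1,y]$ that lie in no $s$-long band of $F_y$. Thus $U_0(y)$ is the set of free positions.

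The set $U_s(y)$ is a union of \emph{gaps}. These are the intervals, possibly empty, that lie between consecutive sides of $s$-long bands, before the first such side, and after the last one. If there is no $s$-long band, the only gap is $[1,y]$.

\begin{definition}
An \emph{$s$-skeleton} of $F_y$ is a set of quadruples $(a,\sigma,t,t')$, one for each $s$-long band. Here $a$ is any position in the left side of the band, $\sigma$ is its axis, and $t,t'$ are the types of its outer and inner end. A set $Y\subset[1,n]$ is \emph{$s$-coherent} if the foldings $F_y$, $y\in Y$, have a common $s$-skeleton.
\end{definition}

A skeleton does not record where the bands begin and end. Tautness allows us to recover this from $y$.

\begin{proposition}\label{prop:affine}
Let $Y$ be $s$-coherent, and identify the $s$-long bands of the foldings $F_y$, $y\in Y$, by means of a common skeleton. Then:
\begin{enumerate}
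\item the sides of these bands occur in the same order for all $y\in Y$;
\item each endpoint of each side is given on $Y$ by a formula $\eta y+c$, with $\eta\in\{-1,0,1\}$ and $c\in\Z$;
\item $|y-y'|\le|\#U_s(y)-\#U_s(y')|$ for all $y,y'\in Y$.
\end{enumerate}
\end{proposition}

\begin{proof}
The sides are disjoint intervals. The sides of the band with data $(a,\sigma,t,t')$ contain $a$ and $\sigma-a$ respectively. This proves (1).

Consider such a band $S$, with left side $[\alpha,\beta]$. If an end has type $0$, then the corresponding number $\alpha$ or $\beta$ is an endpoint of the maximal interval of $\sigma$-good integers containing $a$. It is therefore independent of $y$.

Every band longer than $S$ is $s$-long. So, with ``preceding'' and ``following'' referring to the order in (1), the other types give these equations:
\begin{itemize}
\item outer end of type $1$: $\alpha-1$ is the last position of the side preceding the left side of $S$;
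\item inner end of type $1$: $\beta+1$ is the first position of the side following the left side of $S$;
\item inner end of type $2$: $\sigma-\beta-1$ is the last position of the side preceding the right side of $S$;
\item outer end of type $2$: $\sigma-\alpha+1$ is the first position of the side following the right side of $S$, or it is $y+1$ if no side follows.
\end{itemize}
Thus each of $\alpha,\beta$ is a constant, or equals $\sigma-y$, or has the form $\pm\alpha'+c$ or $\pm\beta'+c$, where $[\alpha',\beta']$ is the left side of a strictly longer band. The equation that applies, the band it refers to and the constant $c$ depend only on the skeleton. Repeated substitution terminates, because for any one $y\in Y$ the lengths increase strictly along the references. This proves (2).

By (2), the length of each $s$-long band is given on $Y$ by an affine function of $y$ with integer slope. Hence
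$$
\#U_s(y)=y-2\sum_{S\ s\text{-long}}\ell(S)
$$
is given on $Y$ by an affine function with \emph{odd} slope. This proves (3).
\end{proof}

\section{Skeletons are fixed by coarse data}\label{sec:count}

Assume now that $w$ is also $k$-power-free. Fix $m\ge1$ and consider only those $y$ with $\|w[1,y]\|\le m$. The \emph{profile} of $y$ is the sequence $(m_0,\ldots,m_{L-1})$, where $m_s$ is the number of bands of $F_y$ with length in $[2^s,2^{s+1}-1]$. Every band is counted, since $n<2^L$. By Lemma~\ref{lem:bands},
\begin{equation}\label{eq:profile}
m_0+\cdots+m_{L-1}\le2m .
\end{equation}

Fix a profile. For $0\le s<L$ put
$$
T_s:=m+\sum_{t\le s}2^{t+2}m_t,\qquad b_s:=\max\{1,2^{s-2}\},\qquad \kappa_s:=T_s/b_s .
$$
A position of $U_{s+1}(y)$ is free or lies in a band of length less than $2^{s+1}$. So every $y$ with this profile satisfies
\begin{equation}\label{eq:U}
\#U_{s+1}(y)\le T_s .
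\end{equation}
Since $b_s\ge2^{s-2}$, summing geometric series and using \eqref{eq:profile} gives
\begin{equation}\label{eq:kappa}
\sum_{s<L}\kappa_s\le4\sum_{s<L}\frac{T_s}{2^s}\le4\Big(2m+8\sum_{t<L}m_t\Big)\le72m .
\end{equation}

\begin{proposition}\label{prop:split}
Let $Y$ be an $(s+1)$-coherent set whose elements all have the fixed profile. Then $Y$ is a union of at most $6^{\kappa_s}(144k)^{m_s}$ sets which are $s$-coherent.
\end{proposition}

\begin{proof}
Write $b:=b_s$, and note that $4b-3\le2^s\le4b$. Call the bands that are $s$-long but not $(s+1)$-long \emph{new}. Call the intervals $[jb+1,(j+1)b]$, $j\in\Z$, \emph{blocks}.

\medskip
\noindent\textbf{Step I: the approximate value of $y$.}
By \eqref{eq:U} and Proposition~\ref{prop:affine}(3), any two elements of $Y$ differ by at most $T_s$. So we can divide $Y$ into at most $\lfloor\kappa_s\rfloor+1\le2^{\kappa_s}$ non-empty sets of diameter at most $b-1$. Let $Y'$ be one of them, and fix $y_*\in Y'$.

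\medskip
\noindent\textbf{Step II: the approximate positions of the new bands.}
Let $y\in Y'$, and let $I$ be a side of a new band of $F_y$. It lies in one gap of $U_{s+1}(y)$. By Proposition~\ref{prop:affine}(1) and (2), the ends of this gap differ by at most $b-1$ from those of the corresponding gap of $U_{s+1}(y_*)$. After removing $b-1$ positions from each end of $I$, we are therefore left with an interval contained in $U_{s+1}(y_*)$. Its length is at least $2^s-2b+2\ge2b-1$, so it contains a block.

Choose one such block in each side of each new band. Mark it ``left'' or ``right'' according to the side. By \eqref{eq:U}, the fixed set $U_{s+1}(y_*)$ contains at most $\kappa_s$ blocks. Hence at most $3^{\kappa_s}$ markings occur as $y$ ranges over $Y'$.

Since bands do not cross, the marks are matched like brackets. The marking therefore determines the $m_s$ pairs $(B,B')$ of blocks which belong to the left and the right side of the same new band.

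\medskip
\noindent\textbf{Step III: the exact axes.}
Fix the marking and one such pair $(B,B')$. Let $\sigma$ be the axis of the corresponding band, and let $v$ be the word that $w$ spells on $B$. Then $w$ spells $v^*$ on the interval $\sigma-B$.

Both $\sigma-B$ and $B'$ lie in the right side of the band, whose length is less than $2^{s+1}\le8b$. So $\sigma-B$ starts at distance less than $8b$ from the start of $B'$. By Lemma~\ref{lem:sep}, at most $16k$ occurrences of $v^*$ start in this range. Thus there are at most $16k$ possible values of $\sigma$. There are at most $9$ possibilities for the types $t,t'$ of the two ends.

\medskip
Adding the $m_s$ quadruples $(\min B,\sigma,t,t')$ to the common $(s+1)$-skeleton of $Y$ gives an $s$-skeleton of $F_y$. The number of skeletons obtained in this way is at most $2^{\kappa_s}3^{\kappa_s}(144k)^{m_s}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
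By \eqref{eq:profile} there are at most $\binom{L+2m}{2m}$ profiles. The set of all $y$ with a given profile is $L$-coherent, with empty skeleton. Apply Proposition~\ref{prop:split} for $s=L-1,\ldots,0$ in turn. By \eqref{eq:profile} and \eqref{eq:kappa}, this set is a union of at most $6^{72m}(144k)^{2m}$ sets which are $0$-coherent.

On each of these sets we have $0\le\#U_0(y)\le m$. By Proposition~\ref{prop:affine}(3), each of them has at most $m+1\le2^m$ elements. The theorem follows, because $\sqrt2\cdot144\cdot6^{36}<2^{101}$.
\end{proof}

\section{Frid's Conjecture}\label{sec:frid}

We first put Theorem~\ref{thm:count} in a more convenient form. Let $0<\delta\le1$ and $x:=1-2^{-\delta}$. By concavity, $x\ge\delta/2$. The binomial theorem gives $\binom{L+2m}{2m}x^{2m}(1-x)^L\le1$, and $2^L\le2n$. Hence, for every reduced $k$-power-free word $w$ of length $n$,
\begin{equation}\label{eq:final}
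\#\{1\le y\le n:\ \|w[1,y]\|\le m\}\ \le\ (2n)^\delta\Big(\frac{2^{102}k}{\delta}\Big)^{2m}.
\end{equation}
This also holds for $m=0$, where the set is empty by Lemma~\ref{lem:bands}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply \eqref{eq:final} to $w=u^\sharp$, which has length $2n$, with $2m$ in place of $m$. By Lemma~\ref{lem:sharp},
\begin{equation}\label{eq:PL}
\#\{1\le y\le n:\ \PL(u[1,y])\le m\}\ \le\ (4n)^\delta\Big(\frac{2^{102}k}{\delta}\Big)^{4m}.
\end{equation}
Take $\delta=1/2$ and $m=\max_{y\le n}\PL(u[1,y])$. Then $n\le2\sqrt n\,(2^{103}k)^{4m}$, which is the first inequality of the theorem.

Now let $u$ be infinite, and let $y_n\le n$ attain the maximum for the prefix of length $n$. Then $y_n\ge\PL(u[1,y_n])\to\infty$ and $\log y_n\le\log n$. Therefore
$$
\limsup_{y\to\infty}\frac{\PL(u[1,y])}{\log y}\ \ge\ \frac1{8\log k+824}.
$$

For the last statement, take $\delta=\eps/2$, and let $m$ be the integer part of $\eps\log n/(8\log(2^{103}k/\eps))$. The right-hand side of \eqref{eq:PL} is then at most $(4n)^{\eps/2}n^{\eps/2}\le2n^\eps$.
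\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:group}]
Let the alphabet consist of the standard generators and their inverses, with $\bar a=a^{-1}$. Each element $g$ is represented by a unique reduced word $v$. We claim that $\|v\|\le|g|$.

Write $g$ as a product of $m=|g|$ words $z_ia_iz_i^*$, where each $a_i$ is a letter. Their concatenation has a folding with $m$ free positions, and $v$ is obtained from it by successively deleting factors $a\bar a$. Suppose that such a factor occupies positions $p,p+1$. The hypotheses (1) and (2) of Lemma~\ref{lem:exchange} hold automatically for adjacent positions. So we can arrange that $(p,p+1)$ is a pair, and then delete it, without increasing the number of free positions. This proves the claim.

The first statement now follows from \eqref{eq:final}, with $\delta=\eps/2$ and $m$ the integer part of $\eps\log n/(4\log(2^{103}k/\eps))$.

For the second statement, let $G$ be the free product of groups of order two generated by $\#$ and the letters of the alphabet of $u$. Define a homomorphism $\psi$ from the free group on that alphabet to $G$ by $\psi(a):=a\#$. If $z^R$ denotes the word $z$ read backwards, then $\psi(z^R)=\#\,\psi(z)^{-1}\#$. A palindrome has the form $zxz^R$, where $x$ is empty or $x=a^{\pm1}$. Its image is
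$$
\psi(z)\,\big(\psi(x)\#\big)\,\psi(z)^{-1}\cdot\# ,
\qquad\text{with }\ \psi(x)\#\in\{\#,\ a,\ \#a\#\}.
$$
This is a product of two conjugates of generators. The reduced word representing $\psi(u[1,y])$ is $u^\sharp[1,2y]$. So if $u[1,y]$ is a product of $m$ palindromes in the free group, the claim gives $\|u^\sharp[1,2y]\|\le2m$. Thus \eqref{eq:PL} still holds, and so does the rest of the proof of Theorem~\ref{thm:main}.
\end{proof}

We show next that the order $\log n/\log k$ cannot be improved, even for binary words. The examples are the familiar generalizations of the period-doubling word. For $q\ge2$ let $\nu(i)$ be the largest $j$ such that $q^j$ divides $i$.

\begin{proposition}\label{prop:sharp}
The infinite word $u$ with $u_i:=\nu(i)\bmod2$ is $(2q+1)$-power-free, and $\PL(u[1,y])\le2\log y/\log q+2$ for all $y\ge1$.
\end{proposition}

\begin{proof}
Suppose that a factor of length $(2q+1)p$ has period $p$, and put $j:=\nu(p)$. Its first $2qp$ positions include two consecutive multiples of $q^{j+1}$. One of them, say $i$, has $\nu(i)=j+1$. Then $\nu(i+p)=j$, so $u_{i+p}\ne u_i$, a contradiction.

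Write $y=\sum_jd_jq^j$ in base $q$, and put $y_j:=\sum_{i>j}d_iq^i$. Suppose that $d_j\neq0$. For $0<i<d_jq^j$ we have
$$
\nu(y_j+i)=\nu(i)=\nu(d_jq^j-i).
$$
So the factor on the positions $[y_j+1,y_j+d_jq^j]$ is a palindrome, possibly empty, followed by one letter. These factors make up $u[1,y]$, and there are at most $\log y/\log q+1$ of them.
\end{proof}

\begin{corollary}\label{cor:exact}
Let $u$ be a Sturmian word whose slope has bounded partial quotients, or an aperiodic fixed point of a primitive morphism of class $\mathcal P$. Then there is $C>0$ such that, for all $n\ge2$,
$$
C^{-1}\log n\ \le\ \max_{y\le n}\PL(u[1,y])\ \le\ C\log n .
$$
In particular, this holds for the Fibonacci word.
\end{corollary}

\begin{proof}
Such a word is $k$-power-free for some $k$. This is due to Mignosi \cite{Mi} in the first case and to Moss\'e \cite{Mo} in the second. So Theorem~\ref{thm:main} gives the lower bound. Its factors of length $n$ have palindromic length $O(\log n)$, by \cite{AP} in the first case and by \cite{AKMP} in the second.
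\end{proof}

\begin{remark}
Theorem~\ref{thm:main} concerns finite words, so $k$ may depend on $n$. It gives unbounded palindromic length whenever the largest exponent in $u[1,n]$ is $n^{o(1)}$ along a subsequence. It does not cover all aperiodic words, and so it does not replace \cite{Ru}. Nor does it give the exact constant in Corollary~\ref{cor:exact}.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AKMP} P.\ Ambro\v{z}, O.\ Kadlec, Z.\ Mas\'akov\'a, E.\ Pelantov\'a, \emph{Palindromic length of words and morphisms in class $\mathcal P$}, Theoret.\ Comput.\ Sci.\ \textbf{780} (2019), 74--83.

\bibitem{AP} P.\ Ambro\v{z}, E.\ Pelantov\'a, \emph{On palindromic length of Sturmian sequences}, Developments in Language Theory 2019, Lecture Notes in Comput.\ Sci.\ \textbf{11647}, 244--250.

\bibitem{ABC} A.\ Anu\v{s}i\'c, H.\ Bruin, J.\ \v{C}in\v{c}, \emph{The Core Ingram Conjecture for non-recurrent critical points}, arXiv:1512.07073.

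\bibitem{BBS} M.\ Barge, H.\ Bruin, S.\ \v{S}timac, \emph{The Ingram Conjecture}, Geom.\ Topol.\ \textbf{16} (2012), 2481--2516.

\bibitem{BGKM} M.\ Brandenbursky, \'S.\ Gal, J.\ K\c{e}dra, M.\ Marcinkowski, \emph{The cancellation norm and the geometry of bi-invariant word metrics}, Glasg.\ Math.\ J.\ \textbf{58} (2016), 153--176.

\bibitem{Dy} M.\ Dyer, \emph{On minimal lengths of expressions of Coxeter group elements as products of reflections}, Proc.\ Amer.\ Math.\ Soc.\ \textbf{129} (2001), 2591--2595.

\bibitem{F1} A.\ E.\ Frid, \emph{Sturmian numeration systems and decompositions to palindromes}, European J.\ Combin.\ \textbf{71} (2018), 202--212.

\bibitem{F2} A.\ E.\ Frid, \emph{First lower bounds for palindromic length}, Developments in Language Theory 2019, Lecture Notes in Comput.\ Sci.\ \textbf{11647}, 234--243.

\bibitem{F3} A.\ E.\ Frid, \emph{Prefix palindromic length of the Thue--Morse word}, J.\ Integer Seq.\ \textbf{22} (2019), Article 19.7.8.

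\bibitem{FPZ} A.\ E.\ Frid, S.\ Puzynina, L.\ Q.\ Zamboni, \emph{On palindromic factorization of words}, Adv.\ in Appl.\ Math.\ \textbf{50} (2013), 737--748.

\bibitem{HKS} A.\ Hof, O.\ Knill, B.\ Simon, \emph{Singular continuous spectrum for palindromic Schr\"odinger operators}, Comm.\ Math.\ Phys.\ \textbf{174} (1995), 149--159.

\bibitem{Mi} F.\ Mignosi, \emph{Infinite words with linear subword complexity}, Theoret.\ Comput.\ Sci.\ \textbf{65} (1989), 221--242.

\bibitem{Mo} B.\ Moss\'e, \emph{Puissances de mots et reconnaissabilit\'e des points fixes d'une substitution}, Theoret.\ Comput.\ Sci.\ \textbf{99} (1992), 327--334.

\bibitem{Ru} J.\ Rukavicka, \emph{Palindromic length of infinite aperiodic words}, preprint (2024).

\bibitem{Sa} A.\ Saarela, \emph{Palindromic length in free monoids and free groups}, Combinatorics on Words 2017, Lecture Notes in Comput.\ Sci.\ \textbf{10432}, 203--213.

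\end{thebibliography}

\end{document}
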